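\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp boundary Schauder estimates for the logarithmic Laplacian in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
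\maketitle

\begin{abstract}
We determine the regularity up to the boundary of $u/\tau$, where $u$ solves a Dirichlet problem for the logarithmic Laplacian in an arbitrary bounded open set and $\tau$ is a torsion function. For H\"older and log-H\"older data we characterize the space of solutions, with constants independent of the set. For Lipschitz or smooth data the best modulus of continuity valid in all sets is $r|\ln r|^{\kappa_N}$, with an explicit $\kappa_N<\frac12$, and for smooth data $u/\tau$ has a first-order expansion at every boundary point. As an application, we find the optimal log-H\"older exponent of $u\,|\ln\dist(\cdot,\partial\Omega)|^{1/2}$ in a class of $C^1$ sets.
\end{abstract}

\section{Introduction}

Let $N\ge1$, let $\Omega\subset\R^N$ be a nonempty bounded open set, and let $f\in L^\infty(\Omega)$. We are interested in the behavior near $\partial\Omega$ of weak solutions of
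\begin{equation}\label{DP}
L_\Delta u=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega .
\end{equation}
The logarithmic Laplacian $L_\Delta$ was introduced by Chen and Weth \cite{CW19} as the derivative of $(-\Delta)^s$ at $s=0$. Its symbol is $2\ln|\xi|$, and
\[
L_\Delta u(x)=c_N\int_{\R^N}\frac{u(x)\one_{B_1(x)}(y)-u(y)}{|x-y|^N}\,dy+\rho_Nu(x),
\]
where $c_N=\pi^{-N/2}\Gamma(\frac N2)$ and $\rho_N=2\ln2+\frac{\Gamma'}{\Gamma}(\frac N2)+\Gamma'(1)$. Set
\[
\delta(x):=\dist(x,\partial\Omega),\qquad \ell(r):=|\ln\min\{r,\tfrac1{10}\}|^{-1},
\]
and let $\cL^\beta$ be the space of bounded functions with modulus of continuity $C\ell^\beta$.

For Lipschitz domains with a uniform exterior sphere condition, the bound $|u|\le C\ell^\beta(\delta)$ was obtained in \cite{CW19} for each $\beta<\frac12$. Hern\'andez-Santamar\'ia, L\'opez R\'ios, and Salda\~na \cite[Theorem 1.1]{HLS} reached the endpoint: under a uniform exterior sphere condition, bounded weak solutions satisfy
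\begin{equation}\label{HLS:est}
|u(x)|\le C\ell^{\frac12}(\delta(x))\qquad\text{for }x\in\Omega,
\end{equation}
and the torsion function of a small ball attains this rate. Recently, Sen \cite[Theorem 1.1]{Sen} proved that $u/\ell^{1/2}(\delta)\in\cL^\beta(\overline\Omega)$ for some $\beta\in(0,\frac12)$ if $\Omega$ is of class $C^{1,1}$ and $f$ is bounded and continuous. He also showed that this quotient need not be H\"older continuous. Interior estimates can be found in \cite{KM17,CS22,BRSS}; in particular, by \cite{BRSS}, data in $C^\alpha$ give the interior modulus $r^\alpha\ell^\beta(r)$ for some $\beta\in(0,1)$. The model for such boundary estimates is the work of Ros-Oton and Serra \cite{RS14} on $(-\Delta)^s$. For the symbol $|\xi|^{2s}\ln|\xi|^2$ with $s>0$, optimal estimates in $C^{1,\alpha}$ sets are due to Chen, Chen, and Hauer \cite{CCH}.

We show that no assumption on $\partial\Omega$ is needed once $\ell^{1/2}(\delta)$ is replaced by a torsion function, and that the regularity of the quotient can then be determined exactly. Since $L_\Delta$ has no maximum principle in large sets, we first remove a smooth part of its kernel. Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and put
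\[
K(z):=c_N\frac{\chi(8|z|)}{|z|^N},\qquad j(z):=\frac{c_N}{|z|^N}-K(z),\qquad Av:=L_\Delta v+j*v .
\]
Let $\tau$ be the unique weak solution of
\[
A\tau=1\quad\text{in }\Omega,\qquad\tau=0\quad\text{in }\R^N\setminus\Omega .
\]
It is positive in $\Omega$ and solves \eqref{DP} with the smooth right-hand side $1-j*\tau$. If $\operatorname{diam}\Omega\le\frac18$, it is the torsion function of $L_\Delta$ itself; see also Remark~\ref{weight:rem}. The gain of regularity is measured by
\[
M(x,r):=1+\int_{|y-x|>r}\tau(y)K(x-y)\,dy .
\]
For a modulus $\omega$ and functions defined in $\Omega$, we write
\[
\|f\|_\omega:=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)},\qquad
\|w\|_{\omega,M}:=\|w\|_\infty+\sup_{x\ne y}M(x,|x-y|)\frac{|w(x)-w(y)|}{\omega(|x-y|)} .
\]
If $\omega\equiv1$, then $\|f\|_\omega$ stands for $\|f\|_\infty$, and accordingly $\cL^0:=L^\infty$.

\begin{theorem}\label{main:thm}
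Let $\omega(r)=r^\alpha\ell^\beta(r)$ with $0\le\alpha<1$ and $\beta\ge0$. There is $C=C(N,\alpha,\beta)$ such that the following holds in every bounded open set $\Omega\subset\R^N$.
\begin{enumerate}[i)]
\item Every weak solution of \eqref{DP} satisfies $\|u/\tau\|_{\omega,M}\le C(\|f\|_\omega+\|u\|_{L^1})$.
\item Conversely, if $\omega\not\equiv1$ and $\|w\|_{\omega,M}<\infty$, then $u=w\tau$ is a weak solution of \eqref{DP} for some $f$ with $\|f\|_\omega\le C(\|w\|_{\omega,M}+\|u\|_{L^1})$.
\item For $\omega\equiv1$, the estimate in i) is sharp at each pair $x,y\in\Omega$ with $0<|x-y|\le1$: there is a weak solution with $\|f\|_\infty+\|u\|_{L^1}\le C$ and $\frac u\tau(x)-\frac u\tau(y)=M(x,|x-y|)^{-1}$.
\end{enumerate}
\end{theorem}

Since $M\ge1$, it follows that $u/\tau\in C^\alpha(\overline\Omega)$ whenever $f\in C^\alpha(\overline\Omega)$ and $0<\alpha<1$, however rough $\Omega$ is. The additional factor $1/M(x,r)$ is of order $\ell(r)$ in the interior and of order $\ell^{1/2}(r)$ at a smooth boundary.

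At $\alpha=1$ the gain may turn into a loss, whose size we can compute. Let $\langle\,\cdot\,\rangle$ denote the mean value with respect to $\theta$ in the unit sphere, and define
\[
\kappa_N:=\av{(N\theta_1^2-1)_+}.
\]
Then $\kappa_1=0$, $\kappa_2=\frac1\pi$, $\kappa_3=\frac2{3\sqrt3}$, and $\kappa_N<\frac12$ for all $N$; see Lemma~\ref{kappa:lem}.

\begin{theorem}\label{lip:thm}
Let $\Omega\subset\R^N$ be a bounded open set, let $f\in C^{0,1}(\overline\Omega)$, and let $u$ be a weak solution of \eqref{DP}. Then, with $C=C(N)$,
\begin{equation}\label{lip:est}
\Big|\frac u\tau(x)-\frac u\tau(y)\Big|\le C\big(\|f\|_{C^{0,1}}+\|u\|_{L^1}\big)\,|x-y|\,\ell^{-\kappa_N}(|x-y|)\qquad\text{for }x\neq y\text{ in }\Omega .
\end{equation}
This modulus is optimal: for each $N\ge2$ there are a bounded domain and a weak solution with $f\in C^\infty(\R^N)$ such that $\frac u\tau(re_1)-\frac u\tau(-re_1)=(2+o(1))\,r\,\ell^{-\kappa_N}(r)$ as $r\to0^+$.
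\end{theorem}

The loss that occurs at a given point of a given set is governed by a linear ordinary differential equation. For $x\in\overline\Omega$ and $0<r\le\frac1{10}$, define $N\times N$ matrices by
\begin{equation}\label{ODE}
G_x(r):=\frac2{M(x,r)}\av{(N\theta\otimes\theta-I)\,\tau(x+r\theta)},\qquad
-r\,U_x'(r)=G_x(r)U_x(r),\quad U_x(\tfrac1{10})=I,
\end{equation}
and let $Z_x(y):=U_x(|y-x|)^T(y-x)$. The map $Z_x$ does not depend on $u$ or $f$, and $u/\tau$ is differentiable with respect to it.

\begin{theorem}\label{diff:thm}
Let $\Omega\subset\R^N$ be a bounded open set and $x\in\overline\Omega$. Let $u$ be a weak solution of \eqref{DP} with $f\in C_b^2(\R^N)$, and set $\Lambda:=\|f\|_{C_b^2}+\|u\|_{L^1}$. There is $q\in\R^N$ with $|q|\le C\Lambda$ such that
\begin{equation}\label{diff:est}
\Big|\frac u\tau(y)-\frac u\tau(x)-q\cdot Z_x(y)\Big|\le C\Lambda\,\ell^{1-2\kappa_N}(|y-x|)\,|Z_x(y)|\qquad\text{for }y\in\Omega,\ 0<|y-x|\le\tfrac1{10},
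\end{equation}
where $C=C(N)$. Every $q\in\R^N$ occurs for some weak solution with $f\in C_b^\infty(\R^N)$.
\end{theorem}

Taking $q=e_1,\dots,e_N$, we see that all quotients with smooth data satisfy a Lipschitz bound at $x$ if and only if $|Z_x(y)|=O(|y-x|)$ as $y\to x$ in $\Omega$. This fails, for instance, at each corner of a polygon (Section~\ref{cone:sec}). We do not know whether the exponent $1-2\kappa_N$ in the remainder is optimal.

Finally, we return to the weight in \eqref{HLS:est}.

\begin{theorem}\label{C1:thm}
Let $0<\beta\le1$ and let $\Omega$ be a bounded open set of class $C^1$ whose unit normal belongs to $\cL^\beta(\partial\Omega)$. If $u$ is a weak solution of \eqref{DP} and $\beta':=(\beta-\frac12)_+$, then
\begin{equation}\label{C1:est}
\big\|u/\ell^{\frac12}(\delta)\big\|_{\cL^\beta(\Omega)}\le C(\Omega,\beta)\big(\|f\|_{\cL^{\beta'}(\Omega)}+\|u\|_{L^1}\big).
\end{equation}
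There is a weak solution with $f\in L^\infty(\Omega)$ for which $u/\ell^{1/2}(\delta)$ belongs to no $\cL^b(\Omega)$ with $b>\frac12$. If $f\in C_b^2(\R^N)$, then $u/\tau\in C^1(\overline\Omega)$.
\end{theorem}

Thus the optimal exponent for bounded data in the estimate of \cite{Sen} is $\frac12$, and it is reached as soon as the normal is in $\cL^{1/2}$. Such a normal need not be Dini continuous. The bound \eqref{HLS:est} is recovered in Remark~\ref{HLS:rem}.

Our proofs use neither explicit barriers nor a Harnack inequality. The function $\tau$, cut off outside a ball of radius $r$, is itself a barrier: near the center, $A$ maps it to $(1+O(\ell(r)))M(x,r)$. Since the relative error tends to zero, we can approximate $u/\tau$ by constants, and then by affine functions, at all small scales. The slopes of these affine functions solve \eqref{ODE} up to a small error. The inequality $2\kappa_N<1$ is what makes this error integrable in Theorem~\ref{diff:thm}.

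Several of these ideas have precedents. Torsion functions and integrals such as $M$ are basic in the boundary Harnack principles for arbitrary open sets of Bogdan, Kulczycki, and Kwa\'snicki \cite{BKK} and of Kim and Mimica \cite{KiM}; the latter covers geometric stable processes. That a quotient of solutions can be smoother than the solutions is the theme of De Silva and Savin \cite{DS}. Maz'ya and McOwen \cite{MM} reduced the differentiability of solutions of second-order equations to a dynamical system built from spherical means of the coefficients, and \eqref{ODE} plays a similar role here. The aperture $\arccos(N^{-1/2})$ of our extremal cone also appears, in a different question, in \cite{ChW}.

Section~\ref{tau:sec} contains the estimates for $\tau$. Theorem~\ref{main:thm} is proved in Section~\ref{quot:sec}, and \eqref{lip:est} and Theorem~\ref{diff:thm} in Section~\ref{first:sec}. In Section~\ref{app:sec} we treat conical points, which completes Theorem~\ref{lip:thm}, and then Lipschitz and $C^1$ sets. Three elementary lemmas are collected in an appendix.

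\subsection*{Notation}

We write $B_r:=B_r(0)$, $S_1:=\partial B_1$, $\Omega_r:=\Omega\cap B_r$, and $\eta_r(x):=\chi(|x|/r)$. The subscript in $C_b^k$ means that the derivatives up to order $k$ are bounded. Since $c_N|S_1|=2$ and $\rho_N\ge\rho_1=2\Gamma'(1)>-1.2$,
\[
Av(x)=\int_{\R^N}(v(x)-v(y))K(x-y)\,dy+mv(x),\qquad m:=\rho_N+\int_{B_1}j\ge\rho_1+2\ln4>1 .
\]
The corresponding bilinear form is
\[
\cB(v,\varphi):=\frac12\iint(v(x)-v(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy+m\int v\varphi .
\]
For an open set $D$, let $\HH(D)$ be the Hilbert space of all $v\in L^2(\R^N)$ with $\cB(v,v)<\infty$ and $v=0$ a.e.\ outside $D$. For $v\in\HH(\R^N)$, we say that $Av\le g$ in $D$ if $\cB(v,\varphi)\le\int g\varphi$ for all nonnegative $\varphi\in\HH(D)$, and similarly for $\ge$ and $=$.

The form of $L_\Delta$ on $\HH(\Omega)$ is $\mathcal E_L(u,\varphi)=\cB(u,\varphi)-\int(j*u)\varphi$. As in \cite{CW19}, a \emph{weak solution} of \eqref{DP} is a function $u\in\HH(\Omega)$ with $\mathcal E_L(u,\varphi)=\int f\varphi$ for all $\varphi\in\HH(\Omega)$. Equivalently,
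\begin{equation}\label{reduction}
Au=g\quad\text{in }\Omega,\qquad g:=f+j*u .
\end{equation}
Here $\|j*u\|_{C^k_b}\le C(N,k)\|u\|_{L^1}$ for every $k$, so it suffices to prove all estimates in terms of $g$. By the Riesz theorem, each $g\in L^\infty(\Omega)$ determines a unique $u\in\HH(\Omega)$ with $Au=g$ in $\Omega$.

The operator $A$ obeys the \emph{comparison principle} in every open set $D$: if $Av\le0$ in $D$ and $v\le0$ outside $D$, then $\cB(v_+,v_+)\le\cB(v,v_+)\le0$, and so $v\le0$. Using this, and testing the equation for $\tau$ with $(\tau-\frac1m)_+$, we find that
\begin{equation}\label{basic}
0\le\tau\le1,\qquad |u|\le\|g\|_\infty\,\tau .
\end{equation}
We often use without comment that, for $0<r\le\rho$,
\begin{equation}\label{slow}
1\le\frac{\ell(\rho)}{\ell(r)}\le1+\ln\frac\rho r,\qquad
1\le\frac{M(x,r)}{M(x,\rho)}\le1+2\ln\frac\rho r,\qquad
|M(x,r)-M(y,r)|\le C\frac{|x-y|}r .
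\end{equation}
The last bound holds because $K\one_{\{|z|>r\}}$ has total variation at most $C/r$.

When the base point is fixed, we translate it to the origin and write $M(r)$, $G(r)$, $U(r)$, and $Z(y)$. In Sections~\ref{tau:sec}--\ref{first:sec}, constants depend only on $N$ and, where $\omega$ is involved, on $\alpha$ and $\beta$. The radius $r_0=r_0(N)\le\frac1{200}$ is decreased finitely many times, in order to absorb terms carrying a factor $C\ell(r)$ with $C$ independent of $r_0$.

\section{The torsion function as a barrier}\label{tau:sec}

The aim of this section is to relate $\tau$ to $M$ with the correct leading constant. This constant is needed to identify $\kappa_N$.

\begin{theorem}\label{tau:thm}
The function $\tau$ is continuous and positive in $\Omega$. For $x\in\R^N$, $0<r\le1$, and $y\in\Omega$ with $|y-x|\le r$,
\begin{equation}\label{tau:est}
-C\ell^2(r)\Big(1+\ln_+\frac r{\delta(y)}\Big)\le\frac{2\tau(y)}{M(x,r)}-\ell(r)\le C\ell^2(r).
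\end{equation}
\end{theorem}

We begin with a localization formula. For a bounded function $v$ and $k=1,2$, let
\[
T_k(v,r):=r^k\int_r^1\|v\|_{L^\infty(B_\rho)}\frac{d\rho}{\rho^{k+1}} .
\]
If $r\le\frac18$, then $\|v\|_{L^\infty(B_{4r})}\le CT_2(v,r)\le CT_1(v,r)$.

\begin{lemma}\label{loc:lem}
Let $0<r\le\frac1{100}$, and let $v\in\HH(\Omega)$ satisfy $Av=h$ in $\Omega$ with $h\in L^\infty(\Omega)$. If $\zeta$ vanishes outside $B_{2r}$ and has Lipschitz constant at most $\Lambda/r$, then, in $\Omega_{2r}$,
\begin{equation}\label{loc2}
A(\zeta v)(x)=\zeta(x)\Big(h(x)+\int_{|y|>r}vK\,dy-x\cdot\int_{|y|>r}v\nabla K\,dy\Big)+O(\Lambda T_2(v,r)).
\end{equation}
Moreover,
\begin{equation}\label{loc1}
r\int_{|y|>r}|v||\nabla K|\,dy\le CT_1(v,r),
\end{equation}
so the term with $\nabla K$ in \eqref{loc2} can be omitted if $T_2$ is replaced by $T_1$.
\end{lemma}

\begin{proof}
Note that $|\zeta|\le2\Lambda$. By Lemma~\ref{leib:lem},
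\[
A(\zeta v)(x)=\zeta(x)h(x)+\int(\zeta(x)-\zeta(y))v(y)K(x-y)\,dy .
\]
Let $|x|<2r$. Since $|\zeta(x)-\zeta(y)|K(x-y)\le C\Lambda r^{-1}|x-y|^{1-N}$, the integral over $B_{4r}$ is bounded by $C\Lambda\|v\|_{L^\infty(B_{4r})}$. The same bound holds for the contribution of $\{r<|y|<4r\}$ to the main term of \eqref{loc2}. If $|y|\ge4r$, then $\zeta(y)=0$ and, because $K$ is even,
\[
|K(x-y)-K(y)+x\cdot\nabla K(y)|\le Cr^2|y|^{-N-2}\one_{B_{1/2}}(y).
\]
Integration in polar coordinates gives \eqref{loc2}. Likewise, \eqref{loc1} follows from $|\nabla K|\le C|y|^{-N-1}\one_{B_{1/2}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tau:thm}]
Let $x=0$, $\tau^*(r):=\|\tau\|_{L^\infty(B_r)}$, and $r\le\frac1{100}$. By Lemma~\ref{loc:lem},
\begin{equation}\label{cut:tau}
A(\eta_r\tau)=\eta_rM(r)+O(T_1(\tau,r))\qquad\text{in }\Omega_{2r}.
\end{equation}
On the other hand, $A\eta_{2r}\ge\int_{|z|>6r}K\ge2\ln\frac1{48r}>0$ in $B_{2r}$. Comparing $\eta_r\tau$ with a multiple of $\eta_{2r}$ in $\Omega_{2r}$, we get $2\tau^*(r)\ln\frac1{48r}\le M(r)+CT_1(\tau,r)$. Since $\tau^*(r)\le CT_1(\tau,r)$, this gives
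\begin{equation}\label{tau:rec}
2\tau^*(r)/\ell(r)\le M(r)+CT_1(\tau,r).
\end{equation}
For $r\in[\frac1{100},1]$ we have $\tau^*/\ell\le C\le CM$. Hence Lemma~\ref{gron:lem} applies with $F=\tau^*/\ell$ and $H=M$. It gives the first of the following bounds, and the second one then follows from \eqref{slow}:
\begin{equation}\label{tau:up}
\tau^*(r)\le C\ell(r)M(r),\qquad T_1(\tau,r)\le C\ell(r)M(r)\qquad\text{for }0<r\le1 .
\end{equation}
Inserting this in \eqref{tau:rec}, we obtain the upper bound in \eqref{tau:est} for a.e.\ $y\in B_r$.

Now let $r\le r_0$. We use \eqref{cut:tau} at the radius $2r$, together with \eqref{tau:up} and $M(r)-M(2r)\le C\tau^*(2r)$. If $r_0$ is small, we find that
\begin{equation}\label{barrier}
A(\eta_{2r}\tau)\ge(1-C\ell(r))M(r)\ge\tfrac12M(r)\qquad\text{in }\Omega_{2r}.
\end{equation}
For $y\in\Omega_r$ put $s:=\min\{r,\delta(y)\}$ and $\phi:=\eta_{s/2}(\cdot-y)$. Splitting the integral at $|z|=s$ shows that $A\phi\le2\ln\frac1s+C$. By comparison in $B_s(y)\subset\Omega_{2r}$,
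\[
\frac{2\tau}{M(r)}\ge\frac{1-C\ell(r)}{\ln\frac1r+\ln\frac rs+C}\ge\ell(r)-C\ell^2(r)\Big(1+\ln\frac rs\Big)\qquad\text{a.e.\ in }B_{s/2}(y),
\]
where the middle term is positive.

If $0\in\Omega$ and $r\le\min\{r_0,\delta(0)/2\}$, the two bounds show that the essential oscillation of $\tau$ in $B_r$ is at most $C\ell^2(r)M(r)\le C\ell(r)$. As the base point is arbitrary, $\tau$ has a continuous and positive representative in $\Omega$. For this representative, \eqref{tau:est} holds at every $y\in\Omega\cap\overline{B_r}$ when $r\le r_0$. For $r_0\le r\le1$ it suffices to enlarge $C$.
\end{proof}

The comparison principle and \eqref{barrier} give the following local improvement of \eqref{basic}.

\begin{corollary}\label{comp:cor}
If $r\le r_0$, $v\in\HH(\Omega_{2r})$, and $|Av|\le\Lambda$ in $\Omega_{2r}$, then $|v|\le2\Lambda\tau/M(r)$.
\end{corollary}

\section{Optimal estimates for the quotient}\label{quot:sec}

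Let $0\in\overline\Omega$ and let $\omega$ be as in Theorem~\ref{main:thm}. Let $u\in\HH(\Omega)$ solve $Au=g$ in $\Omega$ with $\|g\|_\omega<\infty$, and put $w:=u/\tau$. Set $g_0:=0$ if $\omega\equiv1$. Otherwise $g$ extends continuously to $\overline\Omega$, and we set $g_0:=g(0)$. Define
\begin{equation}\label{a:def}
a(r):=\frac1{M(r)}\Big(g_0+\int_{|y|>r}uK\,dy\Big),\qquad E(r):=\|w-a(r)\|_{L^\infty(\Omega_r)},
\end{equation}
and let $W(r)$ be the essential oscillation of $w$ in $\Omega_r$. Clearly $W\le2E$. By \eqref{basic}, both $|w|$ and $|a|$ are bounded by $\|g\|_\infty$. Since $\Omega_r\neq\emptyset$, \eqref{tau:up} yields
\begin{equation}\label{v:bound}
\|u-a(r)\tau\|_{L^\infty(B_\rho)}\le C\ell(\rho)M(\rho)\big(W(\rho)+E(r)\big)\qquad\text{for }r\le\rho\le1 .
\end{equation}

\begin{proposition}\label{osc:prop}
For $0<r\le1$ we have $E(r)\le C\|g\|_\omega\,\omega(r)/M(r)$.
\end{proposition}

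\begin{proof}
Assume that $\|g\|_\omega=1$. Let $r\le r_0$ and $v:=u-a(r)\tau$. Then $Av=g-a(r)$ in $\Omega$, and $a(r)$ was chosen so that
\begin{equation}\label{cancel}
\int_{|y|>r}vK\,dy=a(r)-g_0 .
\end{equation}
By Lemma~\ref{loc:lem}, $A(\eta_rv)=\eta_r(g-g_0)+O(T_1(v,r))$ in $\Omega_{2r}$. Corollary~\ref{comp:cor} and \eqref{v:bound} now give
\begin{align*}
M(r)E(r)&\le C\omega(r)+CT_1(v,r)\\
&\le C\omega(r)+C\ell(r)M(r)E(r)+Cr\int_r^1\ell(\rho)M(\rho)E(\rho)\frac{d\rho}{\rho^2}.
\end{align*}
For small $r_0$, the middle term is absorbed by the left-hand side. For $r_0\le r\le1$ we have $ME\le C\omega$ directly. We conclude by Lemma~\ref{gron:lem} with $F=ME$, $H=\omega$, and $\vartheta=\frac{1+\alpha}2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
\emph{i)} For $x\in\Omega$ we have $M(x,r)\to\infty$ as $r\to0$, because $\tau$ is positive and continuous near $x$. Thus Proposition~\ref{osc:prop} shows that $w$ has a continuous representative in $\Omega$. Applied at $x$ with $r=|x-y|$, it gives the required bound for $|w(x)-w(y)|$ when $r\le1$. For $r>1$ we have $M(x,r)=1$, and \eqref{basic} suffices.

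\smallskip
\emph{ii)} Let $\|w\|_{\omega,M}\le1$, and suppose first that $w$ is the restriction of a bounded Lipschitz function on $\R^N$. By Lemma~\ref{leib:lem}, $w\tau\in\HH(\Omega)$ and $A(w\tau)=g$ in $\Omega$, where
\[
g(x)=w(x)+\int_\Omega(w(x)-w(z))\tau(z)K(x-z)\,dz .
\]
By Theorem~\ref{tau:thm},
\begin{equation}\label{wtau}
|w(x)-w(z)|\,\tau(z)\le C\omega(|x-z|)\,\ell(|x-z|)\qquad\text{for }x,z\in\Omega,\ |x-z|\le1 .
\end{equation}
Since $\omega\not\equiv1$, we have $\int_0^\rho\omega(s)\ell(s)\frac{ds}s\le C\omega(\rho)$ for $\rho\le1$. Hence $|g|\le C$. Moreover, if $r:=|x-y|\le\frac13$, the ball $B_{2r}(x)\subset B_{3r}(y)$ contributes at most $C\omega(r)$ to the integrals in $g(x)$ and $g(y)$. What remains of $g(x)-g(y)$ is
\[
(w(x)-w(y))M(x,2r)+\int_{\Omega\setminus B_{2r}(x)}(w(y)-w(z))\tau(z)\big(K(x-z)-K(y-z)\big)\,dz .
\]
By \eqref{wtau}, this is bounded by $\omega(r)+Cr\int_r^1\omega(s)\ell(s)s^{-2}ds\le C\omega(r)$. Therefore $\|g\|_\omega\le C$, independently of the Lipschitz constant of $w$.

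For general $w$, let $\{x_i\}$ be a maximal $\eps$-separated subset of $\Omega$ and set
\[
\phi_i:=\frac{\eta_\eps(\cdot-x_i)}{\max\{1,\sum_k\eta_\eps(\cdot-x_k)\}},\qquad w_\eps:=\sum_iw(x_i)\phi_i .
\]
The $\phi_i$ are $C/\eps$-Lipschitz, their supports have bounded overlap, and their sum is $1$ in $\Omega$. Put $\mu_x(r):=\omega(r)/M(x,r)$. Then, for $x,y\in\Omega$ with $|x-y|\le\eps$,
\[
|w_\eps(x)-w(x)|\le\mu_x(2\eps),\qquad |w_\eps(x)-w_\eps(y)|\le C\frac{|x-y|}\eps\,\mu_x(3\eps).
\]
By \eqref{slow}, $\mu_x(r)\le\mu_x(\rho)\le C\frac\rho r\mu_x(r)$ for $r\le\rho$, and $\mu_y(r)\le C\mu_x(r)$ for $|x-y|\le r$. Using the second displayed bound for distances below $\eps$ and the first one for larger distances, we get $\|w_\eps\|_{\omega,M}\le C$. Also, $w_\eps\to w$ uniformly in $\Omega$. By the first step, $g_\eps:=A(w_\eps\tau)$ satisfies $\|g_\eps\|_\omega\le C$, so a subsequence converges uniformly to some $g$ with $\|g\|_\omega\le C$. By \eqref{basic}, $w\tau$ is the solution in $\HH(\Omega)$ of $Au=g$.

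\smallskip
\emph{iii)} Let $x=0$ and $r=|y|/2$. We claim that $|A(\eta_r\tau)|\le CM(r)$ in $\Omega$. For $r\ge\frac1{100}$ this is immediate from Lemma~\ref{leib:lem}. For smaller $r$, it holds in $\Omega_{2r}$ by \eqref{cut:tau} and \eqref{tau:up}, while for $z\in\Omega\setminus B_{2r}$ Lemma~\ref{leib:lem} gives $|A(\eta_r\tau)(z)|\le Cr^{-1}\int_{B_{2r}}|z-\xi|^{1-N}d\xi\le C$. Hence
\begin{equation}\label{bump}
u:=\eta_r\tau/M(2r)
\end{equation}
has the stated properties.
\end{proof}

\begin{remark}\label{weight:rem}
Suppose that \eqref{DP} with $f\equiv1$ has a weak solution $\tau_0\ge0$. Then $A\tau_0=1+j*\tau_0\ge1$, so $\tau_0\ge\tau$. Writing $u/\tau_0=(u/\tau)/(\tau_0/\tau)$, we see that Theorem~\ref{main:thm}~i) and \eqref{lip:est} also hold for $u/\tau_0$, with constants depending on $\|\tau_0\|_{L^1}$. Similarly, no weight $\Phi$ comparable to $\tau$ can improve the modulus in Theorem~\ref{lip:thm} for all smooth data, because $u/\tau=(u/\Phi)/(\tau/\Phi)$.
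\end{remark}

\section{First-order expansions via a linear system}\label{first:sec}

We keep the notation of Section~\ref{quot:sec} and assume that $g$ is Lipschitz, with $g_0=g(0)$. By Theorem~\ref{main:thm}, $w$ extends continuously to $\overline\Omega$. For $r\le\frac1{10}$ we use the variable $t=\ln\frac1r=1/\ell(r)$, and a dot denotes $\frac d{dt}=-r\frac d{dr}$. We write $\kappa=\kappa_N$.

For a unit vector $\xi$, the function $N(\theta\cdot\xi)^2-1$ has mean zero, so its positive and negative parts both have mean $\kappa$. Since $G$ is symmetric and $\tau\ge0$, the upper bound in \eqref{tau:est} gives, in the operator norm,
\begin{equation}\label{G:est}
\|G(r)\|\le\frac\kappa t+\frac C{t^2}.
\end{equation}
Consequently,
\begin{equation}\label{U:est}
\|U(r)U(R)^{-1}\|+\|U(R)U(r)^{-1}\|\le C\Big(\frac{\ell(R)}{\ell(r)}\Big)^{\kappa}\qquad\text{for }0<r\le R\le\tfrac1{10}.
\end{equation}

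Fix $b\in\R^N$ and $R\le r_0$, and define
\[
\lambda(r):=\frac1r\sup_{y\in\Omega_{2r}}|g(y)-g(0)-b\cdot y|,\qquad
p(r):=\frac1{M(r)}\Big(b-\int_{|y|>r}(u-a(r)\tau)\nabla K\,dy\Big),
\]
\[
P(r):=\sup_{r\le\rho\le1}\frac{W(\rho)}\rho+\sup_{r\le\rho\le R}|p(\rho)|\qquad\text{for }r\le R .
\]
The next result shows that $p(r)$ is the slope of $w$ at the scale $r$.

\begin{proposition}\label{slope:prop}
For $0<r\le R$, and with constants independent of $R$,
\begin{gather}
\sup_{y\in\Omega_r}|w(y)-a(r)-p(r)\cdot y|\le Cr\Big(\frac{\lambda(r)}{M(r)}+\ell(r)P(r)\Big),\label{affine}\\
|\dot p-Gp|\le C\Big(\lambda\frac{\dot M}{M^2}+\ell^2P\Big)\qquad\text{a.e.},\label{p:ode}\\
P(r)\le C\Big(P(R)+\sup_{(0,R]}\lambda\Big)\Big(\frac{\ell(R)}{\ell(r)}\Big)^\kappa.\label{growth}
\end{gather}
\end{proposition}

\begin{proof}
Let $\epsilon$ be the left-hand side of \eqref{affine} and let $v:=u-a(r)\tau$. We omit the argument $r$ where no confusion is possible. Since $E\le\epsilon+r|p|$, \eqref{v:bound} gives $\|v\|_{L^\infty(B_\rho)}\le C\ell(\rho)M(r)(\rho P(r)+\epsilon)$ for $r\le\rho\le1$. Therefore
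\[
T_2(v,r)\le C\ell M(rP+\epsilon).
\]
Put $\zeta(x):=\eta_r(x)\,p\cdot x$, whose Lipschitz constant is at most $C|p|$. By Lemma~\ref{loc:lem}, \eqref{cancel}, the definition of $p$, and \eqref{tau:up}, we have in $\Omega_{2r}$
\begin{align*}
A(\eta_rv)&=\eta_r\big(g-g(0)-b\cdot x\big)+M\zeta+O(T_2(v,r)),\\
A(\zeta\tau)&=M\zeta+O(r|p|\ell M).
\end{align*}
Corollary~\ref{comp:cor}, applied to $\eta_rv-\zeta\tau$, yields $\epsilon\le Cr\lambda/M+C\ell(rP+\epsilon)$. This proves \eqref{affine} if $r_0$ is small.

The functions $M$, $a$, and $p$ are locally Lipschitz in $r$. For $r<\frac18$ we have $K(r\theta)=c_Nr^{-N}$ and $\nabla K(r\theta)=-Nc_Nr^{-N-1}\theta$. Hence, for a.e.\ $r$,
\[
\dot M=2\av{\tau(r\theta)},\qquad M\dot a=2\av{v(r\theta)},\qquad
M\dot p+\dot Mp=\frac{2N}r\av{\theta\,v(r\theta)}+\dot a\int_{|y|>r}\tau\nabla K\,dy .
\]
By the continuity of $w$, we have $|v(r\theta)-r(p\cdot\theta)\tau(r\theta)|\le\epsilon\,\tau(r\theta)$. It follows that
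\[
\Big|\frac{2N}r\av{\theta\,v(r\theta)}-\dot Mp-MGp\Big|\le N\frac\epsilon r\dot M,\qquad |\dot a|\le(r|p|+\epsilon)\frac{\dot M}M .
\]
By \eqref{loc1} and \eqref{tau:up}, the integral of $\tau\nabla K$ is bounded by $C\ell M/r$. Altogether,
\[
|\dot p-Gp|\le C\Big(\frac\epsilon r+\ell|p|\Big)\frac{\dot M}M .
\]
Since $0\le\dot M\le C\ell M$ by \eqref{tau:est}, \eqref{p:ode} follows from \eqref{affine}.

Finally, let $\lambda^*:=\sup_{(0,R]}\lambda$ and $Q(r):=P(R)+\lambda^*+\sup_{r\le\rho\le R}|p(\rho)|$. By \eqref{affine},
\[
W(\rho)/\rho\le2|p(\rho)|+C\lambda^*+C\ell(r_0)P(r)\qquad\text{for }r\le\rho\le R .
\]
As $P(r)$ is finite, this gives $P\le CQ$ if $r_0$ is small. Then \eqref{G:est} and \eqref{p:ode} imply that
\[
|\dot p|\le\Big(\frac\kappa t+\frac C{t^2}\Big)Q+C\lambda^*\frac{\dot M}{M^2}.
\]
Because $M\ge1$, the integral of $\dot M/M^2$ with respect to $t$ is at most $1$. Thus
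\[
Q(e^{-t})\le C(P(R)+\lambda^*)+\int_{\ln(1/R)}^t\Big(\frac\kappa s+\frac C{s^2}\Big)Q(e^{-s})\,ds,
\]
and Gronwall's inequality gives \eqref{growth}.
\end{proof}

\begin{proof}[Proof of \eqref{lip:est}]
Assume that $\|g\|_{C^{0,1}}\le1$, and take $x=0$, $b=0$, and $R=r_0$. Then $\lambda\le2$, and $P(r_0)\le C$ because $|w|,|a|\le1$. By \eqref{growth}, $W(r)\le rP(r)\le Cr\ell^{-\kappa}(r)$ for $r\le r_0$. Larger distances are covered by \eqref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diff:thm}]
Assume that $\|g\|_{C_b^2}\le1$, and take $x=0$, $b=\nabla g(0)$, and $R=r_0$. Then $\lambda(r)\le Cr$ and, as above, $P\le Ct^\kappa$. By \eqref{U:est} and \eqref{p:ode},
\[
\Big|\frac d{dt}(U^{-1}p)\Big|=|U^{-1}(\dot p-Gp)|\le Ct^{2\kappa-2}.
\]
This is integrable at infinity, since $2\kappa<1$. Hence $q:=\lim_{r\to0}U(r)^{-1}p(r)$ exists, $|q|\le C$, and $|U^{-1}p-q|\le C\ell^{1-2\kappa}$. Let $y\in\Omega$ with $r=|y|\in(0,r_0]$. By continuity, \eqref{affine} applies at $y$ and at $0$, so
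\[
|w(y)-w(0)-p(r)\cdot y|\le Cr\ell^{1-\kappa}(r).
\]
Now $p(r)\cdot y=U(r)^{-1}p(r)\cdot Z(y)$, and $r\le C\ell^{-\kappa}(r)|Z(y)|$ by \eqref{U:est}. This proves \eqref{diff:est} for $|y|\le r_0$. For $r_0\le|y|\le\frac1{10}$, it suffices to enlarge $C$.

It remains to show that every $q$ occurs. Let $R\le r_0$, to be chosen below. For $\xi\in\R^N$, let $u\in\HH(\Omega)$ solve $Au=g$ in $\Omega$ with
\[
g(y):=M(R)\,\eta_{2R}(y)\,\xi\cdot y .
\]
Then $f=g-j*u\in C_b^\infty(\R^N)$, and the limit $q=q(\xi)$ constructed above is linear in $\xi$. Let $|\xi|=1$. We have $g(0)=0$, $b=M(R)\xi$, $\|g\|_\infty\le4RM(R)$, and $\lambda=0$ on $(0,R]$. Proposition~\ref{osc:prop} with $\omega\equiv1$ gives
\[
W(\rho)\le2E(\rho)\le CR\,\frac{M(R)}{M(\rho)}\le C\rho\qquad\text{for }R\le\rho\le1 .
\]
By \eqref{v:bound}, $\|u-a(R)\tau\|_{L^\infty(B_\rho)}\le CRM(R)\ell(\rho)$ for these $\rho$. Hence \eqref{loc1} yields $|p(R)-\xi|\le C\ell(R)$, and in particular $P(R)\le C$. With $t_R:=\ln\frac1R$, it follows from \eqref{U:est}, \eqref{p:ode}, and \eqref{growth} that
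\[
|U(R)q-p(R)|\le\int_{t_R}^\infty\big|U(R)U^{-1}(\dot p-Gp)\big|\,dt\le C\int_{t_R}^\infty\Big(\frac t{t_R}\Big)^{2\kappa}\frac{dt}{t^2}\le C\ell(R).
\]
If $R$ is small enough, then $|U(R)q(\xi)-\xi|\le\frac12$ for all unit vectors $\xi$. Therefore $\xi\mapsto q(\xi)$ is invertible.
\end{proof}

\section{Applications}\label{app:sec}

From now on, constants may depend on $\Omega$. To express $M$ and $G$ through the geometry of $\Omega$, we set
\[
\cD(x,r):=\Big\langle\Big|\frac{2\tau(x+r\theta)}{M(x,r)}-\ell(r)\one_\Omega(x+r\theta)\Big|\Big\rangle .
\]
By Theorem~\ref{tau:thm},
\begin{equation}\label{D:est}
\cD(x,r)\le C\ell^2(r)\Big\langle\one_\Omega(x+r\theta)\Big(1+\ln_+\frac r{\delta(x+r\theta)}\Big)\Big\rangle .
\end{equation}

\subsection{Conical points and the optimality of $\kappa_N$}\label{cone:sec}

\begin{proposition}\label{cone:prop}
Let $N\ge2$ and let $\Sigma\subsetneq S_1$ be a nonempty open set with Lipschitz boundary. Assume that $\Omega$ coincides near the origin with the cone $\{r\theta:r>0,\ \theta\in\Sigma\}$, and let $G_\Sigma:=\av{\one_\Sigma(\theta)(N\theta\otimes\theta-I)}$. Then Theorem~\ref{diff:thm} holds at $x=0$, with $C=C(\Omega)$, if $Z_0(y)$ is replaced by $\ell(|y|)^{-G_\Sigma}y$.
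\end{proposition}

\begin{proof}
For small $r$ and $\theta\in\Sigma$ we have $\delta(r\theta)\ge c\,r\dist(\theta,\partial\Sigma)$, and $\ln\dist(\cdot,\partial\Sigma)$ is integrable on $\Sigma$. By \eqref{D:est}, $G=t^{-1}G_\Sigma+\mathcal R$ with $\|\mathcal R\|\le Ct^{-2}$. The matrix $Y:=t^{-G_\Sigma}U$ solves
\[
\dot Y=\big(t^{-G_\Sigma}\mathcal R\,t^{G_\Sigma}\big)Y .
\]
Since $G_\Sigma$ is symmetric and $\|G_\Sigma\|\le\kappa_N$, the coefficient is $O(t^{2\kappa_N-2})$, which is integrable. Hence $Y=Y_\infty+O(t^{2\kappa_N-1})$ for an invertible matrix $Y_\infty$. As $Z_0(y)=Y^Tt^{G_\Sigma}y$ with $t=1/\ell(|y|)$, the claim follows with $Y_\infty q$ in place of $q$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{lip:thm}]
Consider the connected set
\[
\Omega:=\{x\in B_1:Nx_1^2>|x|^2\}\cup\big(B_1\setminus\overline{B_{1/2}}\big).
\]
Here $\Sigma=\{N\theta_1^2>1\}$, and $G_\Sigma e_1=\kappa_Ne_1$ by symmetry. Proposition~\ref{cone:prop} with $q=e_1$ gives a solution with smooth data such that $w(\pm re_1)-w(0)=(\pm1+o(1))\,r\ell^{-\kappa_N}(r)$.
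\end{proof}

For a planar sector of opening $\vartheta\in(0,2\pi)$, the eigenvalues of $G_\Sigma$ are $\pm\frac{\sin\vartheta}{2\pi}$. Since $\Sigma$ is open, it contains a direction with a nonzero component along the top eigenvector. The optimal modulus at the vertex for smooth data is therefore $r|\ln r|^{|\sin\vartheta|/(2\pi)}$.

\subsection{An explicit profile in Lipschitz sets}

For $x\in\Omega$, let
\[
\Theta(x,r):=\av{\one_\Omega(x+r\theta)},\qquad
\Phi(x):=\exp\Big(-\int_0^{1/10}(1-\Theta(x,\rho))\,\ell(\rho)\frac{d\rho}\rho\Big).
\]
We use the following criterion twice. Suppose that $F$ is bounded and that, for each $r\le\frac1{10}$, it differs by at most $C\ell^\beta(r)$ from a $C/r$-Lipschitz function. Then $F\in\cL^\beta$, as the choice $r=|x-y|^{1/2}$ shows.

\begin{proposition}\label{lipset:prop}
If $\Omega$ is a bounded Lipschitz open set, then $\ln(\tau/\Phi)\in\cL^1(\Omega)$. Moreover, for $x\in\overline\Omega$ and $r\le\frac1{10}$,
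\begin{equation}\label{M:geom}
\int_0^r\cD(x,\rho)\frac{d\rho}\rho\le C\ell(r),\qquad
\Big|\ln M(x,r)-\int_r^{1/10}\Theta(x,\rho)\,\ell(\rho)\frac{d\rho}\rho\Big|\le C .
\end{equation}
\end{proposition}

\begin{proof}
In a Lipschitz set, $|\{y\in B_r(x):\delta(y)<sr\}|\le Csr^N$ for $r,s\le1$. Hence $\int_{\Omega\cap B_r(x)}\ln_+(r/\delta)\le Cr^N$, and \eqref{D:est} gives $\int_{r/2}^r\cD\,\frac{d\rho}\rho\le C\ell^2(r)$. Summing over dyadic intervals, we obtain the first bound in \eqref{M:geom}. The second one follows from it, because
\[
|-r\partial_r\ln M(x,r)-\ell(r)\Theta(x,r)|\le\cD(x,r).
\]
Since $r\partial_r\ln\ell=\ell$, the same inequality shows that
\[
F_r(x):=\ln\frac{\ell(r)M(x,r)}2+\int_r^{1/10}(1-\Theta(x,\rho))\,\ell(\rho)\frac{d\rho}\rho
\]
satisfies $|r\partial_rF_r|\le\cD$. For $x\in\Omega$, \eqref{tau:est} with $y=x$ gives $\ell(r)M(x,r)\to2\tau(x)$ as $r\to0$. Therefore $|\ln(\tau/\Phi)-F_r|\le C\ell(r)$ in $\Omega$. The function $F_{1/10}$ is bounded. Finally, $F_r$ is $C/r$-Lipschitz: for the first term use \eqref{slow} and $M\ge1$, and note that the second is the convolution of $\one_{\R^N\setminus\Omega}$ with a kernel of total variation at most $C/r$. The criterion above completes the proof.
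\end{proof}

\subsection{The optimal exponent in $C^1$ sets}

\begin{proof}[Proof of Theorem~\ref{C1:thm}]
Let $x\in\overline\Omega$, let $z\in\partial\Omega$ be a nearest boundary point, and let $\nu$ be the inner unit normal at $z$. Inside $B_{2\rho}(z)$, the set $\Omega$ differs from the tangent half-space only in the slab $|(y-z)\cdot\nu|\le C\rho\,\ell^\beta(\rho)$. Hence $\one_\Omega(x+\rho\theta)=1$ for $\rho<\delta(x)$, whereas
\begin{equation}\label{flat}
\av{|\one_\Omega(x+\rho\theta)-\one_{\{\theta\cdot\nu>0\}}|}\le C\Big(\frac{\delta(x)}\rho+\ell^\beta(\rho)\Big)\qquad\text{for }\delta(x)<\rho\le\tfrac1{10}.
\end{equation}
For $r\le\frac1{10}$, the integral of the right-hand side against $\ell(\rho)\frac{d\rho}\rho$ over $\{\delta(x)<\rho<r\}$ is at most $C\ell^\beta(r)$. Now, for $x\in\Omega$,
\[
\ln\frac{\Phi(x)}{\ell^{1/2}(\delta(x))}=-\frac12\ln\ell(\tfrac1{10})+\int_0^{1/10}\Big(\Theta(x,\rho)-1+\frac12\one_{\{\rho>\delta(x)\}}\Big)\ell(\rho)\frac{d\rho}\rho .
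\]
By \eqref{flat}, the part of the integral over $(0,r)$ is $O(\ell^\beta(r))$, and the rest is $C/r$-Lipschitz in $x$. So this function belongs to $\cL^\beta(\Omega)$. Together with Proposition~\ref{lipset:prop} and \eqref{flat}, we obtain
\begin{equation}\label{tau:C1}
\ln\frac\tau{\ell^{1/2}(\delta)}\in\cL^\beta(\Omega),\qquad M(x,r)\ge c\,\ell^{-\frac12}(r).
\end{equation}
Theorem~\ref{main:thm} with $\omega=\ell^{\beta'}$ then bounds $u/\tau$ in $\cL^{\beta'+1/2}(\Omega)\subset\cL^\beta(\Omega)$. Multiplying by $\tau/\ell^{1/2}(\delta)$ gives \eqref{C1:est}.

For the optimality, choose $x_k,y_k\in\Omega$ with $r_k:=|x_k-y_k|=\delta(x_k)/2\to0$. For $g\in L^\infty(\Omega)$, let $u\in\HH(\Omega)$ solve $Au=g$ in $\Omega$, and consider the bounded linear functionals
\[
J_k(g):=\frac{|\ln\ell(r_k)|}{\ell^{1/2}(r_k)}\Big(\frac u{\ell^{1/2}(\delta)}(x_k)-\frac u{\ell^{1/2}(\delta)}(y_k)\Big).
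\]
The solution \eqref{bump} for the pair $x_k,y_k$ has $\|g\|_\infty\le C$ and $u(y_k)=0$. By \eqref{tau:est}, it satisfies $u(x_k)=\tau(x_k)/M(x_k,r_k)\ge\ell(r_k)/4$ for large $k$. Thus $\|J_k\|\to\infty$. By the uniform boundedness principle, $\sup_k|J_k(g)|=\infty$ for some $g\in L^\infty(\Omega)$. The corresponding quotient is in no $\cL^b(\Omega)$ with $b>\frac12$.

Finally, let $f\in C_b^2(\R^N)$. The matrix $N\theta\otimes\theta-I$ has mean zero on the sphere and, being even, on each hemisphere. By \eqref{M:geom} and \eqref{flat}, $\int_0^r\|G_x(\rho)\|\frac{d\rho}\rho\le C\ell^\beta(r)$. Hence $U_x(r)$ is bounded and $U_x(r)=U_x(0^+)+O(\ell^\beta(r))$, uniformly in $x\in\overline\Omega$. With $\sigma:=\min\{\beta,1-2\kappa_N\}>0$, Theorem~\ref{diff:thm} gives vectors $V(x)$ such that
\[
w(y)=w(x)+V(x)\cdot(y-x)+O\big(|y-x|\,\ell^\sigma(|y-x|)\big)
\]
uniformly. If $r=|x-x'|$ is small, then $\Omega\cap B_r(x)$ contains a ball of radius $cr$. Comparing the expansions at $x$ and $x'$ on this ball, we get $|V(x)-V(x')|\le C\ell^\sigma(r)$. Thus $w\in C^1(\overline\Omega)$.
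\end{proof}

\begin{remark}\label{HLS:rem}
Let $\Omega$ satisfy a uniform exterior sphere condition. Each $z\in\partial\Omega$ lies on the inner sphere of an annulus of fixed radii containing $\Omega$. By comparison, $\tau$ increases with the set, so \eqref{tau:C1} for the annulus and \eqref{basic} give \eqref{HLS:est}.

In \cite{HLS} the test functions are taken in $C_c^\infty(\Omega)$. For such sets this defines the same solutions. Indeed, $|\partial\Omega|=0$ and $\int_{\R^N\setminus\Omega}K(x-y)\,dy\ge c/\ell(\delta(x))-C$, so $\int_\Omega\varphi^2/\ell(\delta)<\infty$ for $\varphi\in\HH(\Omega)$. With $\psi_\eps:=\chi(\delta/\eps)$ and $x\in\Omega$, the integral $\int(\psi_\eps(x)-\psi_\eps(y))^2K(x-y)\,dy$ is at most $C/\ell(\delta(x))$ and tends to zero with $\eps$. By dominated convergence, $\psi_\eps\varphi\to0$ in $\HH(\Omega)$. Mollifying $(1-\psi_\eps)\varphi$ shows that $C_c^\infty(\Omega)$ is dense in $\HH(\Omega)$.
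\end{remark}

\appendix

\section{Auxiliary lemmas}

The first lemma is a weak form of the product rule; compare \cite[Appendix A]{HLS}.

\begin{lemma}\label{leib:lem}
Let $\zeta$ be bounded and Lipschitz in $\R^N$, and let $v\in\HH(\Omega)$ satisfy $Av=h$ in $\Omega$ with $h\in L^2(\Omega)$. Then $\zeta v\in\HH(\Omega)$ and
\[
A(\zeta v)(x)=\zeta(x)h(x)+\int(\zeta(x)-\zeta(y))v(y)K(x-y)\,dy\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Since $|z|K(z)$ is integrable and compactly supported, multiplication by $\zeta$ preserves $\HH(\Omega)$, and the following integral converges absolutely term by term. For $\varphi\in\HH(\Omega)$, expanding the products gives
\[
\cB(\zeta v,\varphi)-\cB(v,\zeta\varphi)=\frac12\iint(\zeta(x)-\zeta(y))\big(v(y)\varphi(x)-v(x)\varphi(y)\big)K(x-y)\,dx\,dy .
\]
The two terms on the right contribute equally by symmetry, and $\cB(v,\zeta\varphi)=\int h\zeta\varphi$.
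\end{proof}

\begin{lemma}\label{gron:lem}
Let $F,H:(0,1]\to[0,\infty)$ be measurable and locally bounded, and let $0\le\vartheta<1$. Assume that, for $0<r\le\rho\le1$,
\[
H(\rho)\le C_0\Big(\frac\rho r\Big)^\vartheta H(r),\qquad F(r)\le C_0H(r)+C_0\,r\int_r^1\ell(s)F(s)\frac{ds}{s^2}.
\]
Then $F\le CH$, where $C$ depends only on $C_0$ and $\vartheta$.
\end{lemma}

\begin{proof}
Call the last integral $J(r)$. Then $J(1)=0$ and $-J'\le C_0\ell\,(Hr^{-2}+Jr^{-1})$ a.e. Hence
\[
J(r)\le C_0\int_r^1\ell(\rho)H(\rho)\exp\Big(C_0\int_r^\rho\ell(s)\frac{ds}s\Big)\frac{d\rho}{\rho^2}.
\]
Since $\ell(0^+)=0$, the exponential is at most $C(\rho/r)^{(1-\vartheta)/2}$. Therefore
\[
rJ(r)\le CH(r)\,r\int_r^1\Big(\frac\rho r\Big)^{\frac{1+\vartheta}2}\frac{d\rho}{\rho^2}\le CH(r).\qedhere
\]
\end{proof}

\begin{lemma}\label{kappa:lem}
We have $\kappa_1=0$ and, for $N\ge2$,
\[
\kappa_N=\frac{2\,\Gamma(\frac N2)}{\sqrt{\pi N}\,\Gamma(\frac{N-1}2)}\Big(1-\frac1N\Big)^{\frac{N-1}2}\le\sqrt{\frac2{\pi e}}<\frac12 .
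\]
\end{lemma}

\begin{proof}
If $N=1$, then $\theta_1^2=1$. For $N\ge2$, the coordinate $\theta_1$ has the density $\frac{\Gamma(N/2)}{\sqrt\pi\,\Gamma((N-1)/2)}(1-s^2)^{(N-3)/2}$ on $(-1,1)$, and
\[
(Ns^2-1)(1-s^2)^{\frac{N-3}2}=-\frac d{ds}\Big(s(1-s^2)^{\frac{N-1}2}\Big).
\]
Integration over $N^{-1/2}<|s|<1$ gives the formula. By the log-convexity of $\Gamma$, we have $\Gamma(s+\frac12)\le\sqrt s\,\Gamma(s)$. Hence $\kappa_N\le\sqrt{2/\pi}\,(1-\frac1N)^{N/2}\le\sqrt{2/(\pi e)}$, and $\pi e>8$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BRSS} A. Biswas, S. Roy, A. Sen, and L. Sharma, \emph{H\"older regularity and Harnack inequality for the logarithmic Laplacian}, arXiv:2608.07315 (2026).

\bibitem{BKK} K. Bogdan, T. Kulczycki, and M. Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008), 345--381.

\bibitem{CS22} H. A. Chang-Lara and A. Salda\~na, \emph{Classical solutions to integral equations with zero order kernels}, Math. Ann. 389 (2024); arXiv:2208.12841.

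\bibitem{CCH} H. Chen, R. Chen, and D. Hauer, \emph{Sharp boundary regularity for the fractional-logarithmic Laplacian}, arXiv:2611.40850 (2026).

\bibitem{CW19} H. Chen and T. Weth, \emph{The Dirichlet problem for the logarithmic Laplacian}, Comm. Partial Differential Equations 44 (2019), 1100--1139.

\bibitem{ChW} Z.-Q. Chen and J.-M. Wang, \emph{Boundary Harnack principle for non-local operators on metric measure spaces}, arXiv:2312.02455 (2023).

\bibitem{DS} D. De Silva and O. Savin, \emph{A note on higher regularity boundary Harnack inequality}, Discrete Contin. Dyn. Syst. 35 (2015), 6155--6163.

\bibitem{HLS} V. Hern\'andez-Santamar\'ia, L. F. L\'opez R\'ios, and A. Salda\~na, \emph{Optimal boundary regularity and a Hopf-type lemma for Dirichlet problems involving the logarithmic Laplacian}, Discrete Contin. Dyn. Syst. 45 (2025); arXiv:2401.18033.

\bibitem{KM17} M. Kassmann and A. Mimica, \emph{Intrinsic scaling properties for nonlocal operators}, J. Eur. Math. Soc. 19 (2017), 983--1011.

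\bibitem{KiM} P. Kim and A. Mimica, \emph{Green function estimates for subordinate Brownian motions: stable and beyond}, Trans. Amer. Math. Soc. 366 (2014), 4383--4422.

\bibitem{MM} V. Maz'ya and R. McOwen, \emph{Differentiability of solutions to second-order elliptic equations via dynamical systems}, J. Differential Equations 250 (2011), 1137--1168.

\bibitem{RS14} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{Sen} A. Sen, \emph{Fine boundary regularity and Pohozaev identity for the logarithmic Laplacian}, arXiv:2612.12497 (2026).

\end{thebibliography}

\end{document}
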